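\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prior}{Theorem}
\renewcommand{\theprior}{\Alph{prior}}

\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Mphi}{M_{\varphi(L)}}

\title[Splitting the Sparse Kernel]
{Borderline Weak Type Estimates by Splitting the Sparse Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Domingo-Salazar, Lacey and Rey proved that Calder\'on-Zygmund operators map
$L^1(\Mphi w)$ into weak-$L^1(w)$ for every weight $w$, under a summability
condition that lets $\varphi(t)$ be barely larger than $t\log\log t$. We give
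a simpler proof, with the same dependence on $\varphi$. Once the cubes with
large averages are discarded, one cut in the kernel of a sparse operator leaves
a part that is pointwise bounded and a part that is of strong type, by
Tonelli's theorem. The same cut gives their weak type bounds for sparse square
functions.
\end{abstract}

\maketitle

\section{Introduction and main results}

This note is about weighted weak type estimates at critical exponents, and
chiefly about the one for singular integrals on $L^1$. Its model is the
inequality of C.~Fefferman and Stein \cite{FS} for the Hardy-Littlewood maximal
function,
\begin{equation}\label{e:FS}
\sup_{\lambda>0}\lambda\, w\{Mf>\lambda\}\lesssim\int_{\R^d}|f|\,Mw\,dx ,
\end{equation}
valid for every weight, that is, every locally integrable $w\ge0$. Muckenhoupt
and Wheeden conjectured that a singular integral could take the place of $Mf$.
The examples of Reguera \cite{R} and Reguera-Thiele \cite{RT} show that it
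cannot, unless $Mw$ is enlarged. P\'erez \cite{P} had proved that the Orlicz
maximal function $M_{L(\log L)^\epsilon}w$ is large enough, and
Hyt\"onen-P\'erez \cite{HP2} bounded the constant by $C/\epsilon$.
Domingo-Salazar, Lacey and Rey \cite{DLR} then reached the log-log scale. Our
purpose is to simplify the proof of their theorem.

A \emph{Young function} is here a convex increasing function $\varphi$ on
$[0,\infty)$ with $\varphi(0)=0$ and $\varphi(t)/t\to\infty$ as $t\to\infty$.
Its complementary function $\psi(s)=\sup_{t>0}\{st-\varphi(t)\}$ takes each
positive value exactly once, so $\psi^{-1}$ is defined on $(0,\infty)$. With
$\av f_Q$ denoting the average of $f$ over a cube $Q$, set
\[
\|w\|_{\varphi(L),Q}=\inf\{\mu>0:\av{\varphi(w/\mu)}_Q\le1\},
\qquad
\Mphi w(x)=\sup_{Q\ni x}\|w\|_{\varphi(L),Q}.
\]
Calder\'on-Zygmund operators $T$, with Dini kernels, and their maximal
truncations $T^*$ are defined in Section~\ref{s:back}.

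\begin{theorem}[Domingo-Salazar, Lacey, Rey \cite{DLR}]\label{t:main}
Let $\varphi$ be a Young function with
\[
c_\varphi:=\sum_{k=1}^\infty\frac1{\psi^{-1}(2^{2^k})}<\infty .
\]
If $T$ is a Calder\'on-Zygmund operator, $w$ is a weight on $\R^d$, and
$f\in L^1(\Mphi w)$, then
\[
\sup_{\lambda>0}\lambda\,w\{T^*f>\lambda\}
\lesssim c_\varphi\int_{\R^d}|f|\,\Mphi w\,dx .
\]
The implied constant depends only on $T$ and $d$.
\end{theorem}

We also recover two well-known consequences. Write $\log_1t=1+\log_+t$ and
$\log_{j+1}t=\log_1\log_jt$. A positive weight is in $A_\infty$ if
\[
[w]_{A_\infty}:=\sup_Q\frac1{w(Q)}\int_QM(w\one_Q)\,dx<\infty .
\]

\begin{corollary}\label{c:main}
For $1<\alpha<2$ and every weight $w$,
\begin{equation}\label{e:loglog}
\sup_{\lambda>0}\lambda\,w\{T^*f>\lambda\}
\lesssim\frac1{\alpha-1}\int_{\R^d}|f|\,M_{L\log_2L(\log_3L)^\alpha}w\,dx,
\end{equation}
and for $w\in A_\infty$,
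\begin{equation}\label{e:Ainfty}
\sup_{\lambda>0}\lambda\,w\{T^*f>\lambda\}
\lesssim\log_1[w]_{A_\infty}\int_{\R^d}|f|\,Mw\,dx .
\end{equation}
\end{corollary}

The first estimate is from \cite{DLR}. The second is the refinement by
Hyt\"onen-P\'erez \cite{HP1,HP2} of the $A_1$ bound of Lerner-Ombrosi-P\'erez
\cite{LOP}.

As in \cite{DLR}, we pass to a sparse operator $Af=\sum_Q\av f_Q\one_Q$ and
discard the cubes on which $f$ has a large average. From there, the argument of
\cite{DLR} has four steps. The cubes are sorted into classes on which
$\av f_Q\approx4^{-k}$. In each class, following Lacey-Scurry \cite{LS}, one
finds disjoint sets $E_Q$ carrying a fixed part of $\int_Qf$. Each class is
arranged in layers, and the Orlicz H\"older inequality is applied $2^k$ layers
below each cube. Finally, the layers in between produce a multiple of the
$w$-measure of the level set, which is absorbed into the left side. This scheme
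is extended in \cite{LOR}. The recent proofs of the $A_1$ bound by
Nieraeth-Stockdale \cite{NS} and Gon\c calves-Lorist \cite{GL} also build on
the decomposition from \cite{LS}.

We keep from \cite{DLR} the idea of estimating $w$ on the set $2^k$ generations
below a cube, but our $k$ does not measure the size of an average. Let $h_Q(x)$
count the cubes of the collection that contain $x$ and lie strictly inside $Q$.
We cut the kernel $\sum_Q|Q|^{-1}\one_Q(x)\one_Q(y)$ of $A$ in two.
\begin{itemize}
\item The terms with $h_Q(x)<2^{h_Q(y)}$ contribute at most $\sum n^{-2}$ to
$Af(x)$, at every point $x$. The weight plays no role, and there is nothing to
absorb.
\item The terms with $h_Q(x)\ge2^{h_Q(y)}$ define a bounded operator from
$L^1(\Mphi w)$ to $L^1(w)$. The cubes containing $y$, taken in increasing order,
contribute the terms of the series $c_\varphi$ one at a time. Neither the
classes nor the sets $E_Q$ are needed.
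\end{itemize}
The counting function $h_Q$ and its exponential decay are standard (see for
instance \cite{AHHM}). What is new, as far as we know, is to compare its values
at the two variables of the kernel. The only result quoted in the proof of
Theorem~\ref{t:main} is the unweighted sparse domination from which \cite{DLR}
also starts.

The theorem is close to optimal: Caldarelli-Lerner-Ombrosi \cite{CLO} showed
that the weak type inequality fails for the Hilbert transform when
$\varphi(t)=o(t\log_2t)$. The case $\varphi(t)=t\log_2t$ is listed as open in
\cite{RR}, and we do not settle it.

\medskip

The second theorem of \cite{DLR}, on the intrinsic square function, is deduced
there from the next statement, which our cut also proves. As usual,
$[w]_{A_p}=\sup_Q\av w_Q\av{w^{-1/(p-1)}}_Q^{p-1}$ for $p>1$, and
$[w]_{A_1}=\|Mw/w\|_\infty$.

\begin{theorem}[\cite{LS,DLR}]\label{t:sq}
Let $\cS$ be sparse and $Sf=(\sum_{Q\in\cS}\av{|f|}_Q^2\one_Q)^{1/2}$. For
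$w\in A_p$,
\[
\|S\|_{L^p(w)\to L^{p,\infty}(w)}\lesssim_{p,d}
\begin{cases}
[w]_{A_p}^{1/p},&1\le p<2,\\[2pt]
\bigl([w]_{A_p}\log_1[w]_{A_\infty}\bigr)^{1/2},&2\le p<\infty .
\end{cases}
\]
\end{theorem}

The logarithm is now known to be removable for $p>2$ \cite{HL} and necessary
for $p=2$ \cite{O}. Our proof uses neither extrapolation nor a reverse H\"older
inequality.

Section~\ref{s:back} fixes definitions, and Section~\ref{s:proof} proves
Theorem~\ref{t:main} and its corollary. Square functions are left to
Section~\ref{s:sq}.

\section{Background}\label{s:back}

A \emph{Calder\'on-Zygmund operator} is a bounded operator $T$ on $L^2(\R^d)$
such that $Tf(x)=\int K(x,y)f(y)\,dy$ off the support of a compactly supported
$f$. The kernel satisfies $|K(x,y)|\le|x-y|^{-d}$ and, for $2|x-x'|\le|x-y|$,
\[
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|
\le\omega\Bigl(\frac{|x-x'|}{|x-y|}\Bigr)\frac1{|x-y|^d},
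\]
where $\omega$ is a modulus of continuity with
$\int_0^1\omega(t)\,dt/t<\infty$. We put
\[
T^*f(x)=\sup_{\delta>0}\Bigl|\int_{|x-y|>\delta}K(x,y)f(y)\,dy\Bigr| .
\]

A collection $\cS$ of cubes from one dyadic grid is \emph{sparse} if, for each
$Q\in\cS$, the cubes of $\cS$ strictly inside $Q$ cover at most a quarter of
$Q$. Subcollections of a sparse collection are sparse. The associated operator
is $A_\cS f=\sum_{Q\in\cS}\av f_Q\one_Q$.

\begin{prior}[Lacey \cite{L}; see also \cite{HRT}]\label{t:sparse}
There are constants $N=N(d)$ and $C=C(T,d)$ such that for every compactly
supported $f\in L^1(\R^d)$ one can find sparse collections $\cS_1,\dots,\cS_N$
with $T^*f\le C\sum_{j=1}^NA_{\cS_j}|f|$ almost everywhere.
\end{prior}

In \cite{L} the fraction is a half. Separating the even generations from the
odd ones makes it a quarter.

For a finite sparse collection $\cS$ and $Q\in\cS$, define the \emph{height}
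\[
h_Q(x)=\#\{P\in\cS: x\in P\subsetneq Q\},\qquad x\in Q .
\]
Sets such as $\{h_Q\ge m\}$ are always understood as subsets of $Q$. We use two
facts.
\begin{enumerate}
\item[(H1)] As $Q$ runs in increasing order through the cubes of $\cS$ that
contain a given point $x$, the height $h_Q(x)$ runs through $0,1,2,\dots$
\item[(H2)] For each integer $m\ge0$, the set $\{h_Q\ge m\}$ is a disjoint
union of cubes of $\cS$, and has measure at most $4^{-m}|Q|$.
\end{enumerate}
The first holds because the cubes containing $x$ are nested. The second follows
by induction: $\{h_Q\ge0\}=Q$, and one passes from $m$ to $m+1$ by replacing
each cube with the maximal cubes of $\cS$ strictly inside it.

The Orlicz norm enters only through Young's inequality
$\psi^{-1}(t)\,w/\mu\le\varphi(w/\mu)+t$, where $t,\mu>0$. Integrating it over
a set $E\subset Q$ and letting $\mu$ decrease to $\|w\|_{\varphi(L),Q}$ gives
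\begin{equation}\label{e:young}
\frac{w(E)}{|Q|}\le\Bigl(1+t\,\frac{|E|}{|Q|}\Bigr)
\frac{\|w\|_{\varphi(L),Q}}{\psi^{-1}(t)} .
\end{equation}
In particular, the choice $E=Q$, $t=4$ shows that
\begin{equation}\label{e:MM}
Mw\le5c_\varphi\,\Mphi w .
\end{equation}

Finally, it is enough to treat compactly supported $f\in L^1(\R^d)$. Indeed, if
$w\ne0$ then $Mw(y)\ge c(1+|y|)^{-d}$ for some $c>0$. For $f\in L^1(Mw)$, and
so by \eqref{e:MM} for $f\in L^1(\Mphi w)$, the integrals defining $T^*f$
therefore converge absolutely. Thus
$T^*f\le\liminf_nT^*(f\one_{B(0,n)})$, and Fatou's lemma applies.

\section{Proof of Theorem \ref{t:main} and Corollary \ref{c:main}}\label{s:proof}

By Theorem~\ref{t:sparse}, homogeneity and monotone convergence, the theorem
follows from
\begin{equation}\label{e:goal}
w\{A_{\cS_0}f>3\}\le7c_\varphi\int_{\R^d}f\,\Mphi w\,dx
\end{equation}
for finite sparse $\cS_0$ and integrable $f\ge0$. Let
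$\cS=\{Q\in\cS_0:\av f_Q\le1\}$. Every other cube of $\cS_0$ satisfies
$w(Q)\le\av w_Q\int_Qf\le\int_Qf\,Mw$, and outside these cubes
$A_{\cS_0}f=A_\cS f$. Summing over the maximal ones, as in the proof of
\eqref{e:FS}, we get
\begin{equation}\label{e:discard}
w\{A_{\cS_0}f>3\}\le\int_{\R^d}f\,Mw\,dx+w\{A_\cS f>3\}.
\end{equation}
From now on, heights and sums over cubes refer to $\cS$. The last term is
handled by the following lemma.

\begin{lemma}\label{l:cut}
Let $\cS$ be finite and sparse, and let $f\ge0$ satisfy $\av f_Q\le1$ for all
$Q\in\cS$. Then for every weight $w$,
\[
w\{A_\cS f>3\}\le\int_{\R^d}f(y)
\sum_{Q\ni y}\frac{w\{x\in Q:h_Q(x)\ge2^{h_Q(y)}\}}{|Q|}\,dy .
\]
\end{lemma}

To deduce \eqref{e:goal}, fix $y$ and let $Q$ be the $k$th smallest cube of
$\cS$ containing it. Then $h_Q(y)=k-1$, so by (H2) the set in the numerator has
measure at most $2^{-2^k}|Q|$. By \eqref{e:young} with $t=2^{2^k}$, the term
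belonging to $Q$ is at most $2\Mphi w(y)/\psi^{-1}(2^{2^k})$. The whole sum is
thus at most $2c_\varphi\Mphi w(y)$. Together with \eqref{e:discard} and
\eqref{e:MM}, this gives \eqref{e:goal}.

\begin{proof}[Proof of Lemma \ref{l:cut}]
Since $f$ has average at most $1$ on each cube of $\cS$, (H2) gives
\begin{equation}\label{e:deep}
\frac1{|Q|}\int_{\{h_Q\ge m\}}f\,dy\le4^{-m},\qquad m=0,1,2,\dots
\end{equation}
Given $x\in Q$, use this with the least $m\ge0$ for which $2^m\ge1+h_Q(x)$. The
points $y\in Q$ outside $\{h_Q\ge m\}$ are those with $2^{h_Q(y)}\le h_Q(x)$,
and so
\begin{equation}\label{e:cut}
\av f_Q\le\frac1{(1+h_Q(x))^2}+b_Q(x),
\qquad
b_Q(x):=\frac1{|Q|}\int_{\{y\in Q\,:\,2^{h_Q(y)}\le h_Q(x)\}}f(y)\,dy .
\end{equation}
Sum over the cubes containing $x$. By (H1), the first terms on the right add up
to at most $\sum_{n\ge1}n^{-2}<2$. Hence $\sum_{Q\ni x}b_Q(x)>1$ wherever
$A_\cS f(x)>3$, and
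\[
w\{A_\cS f>3\}\le\sum_{Q}\int_Qb_Q(x)\,w(x)\,dx .
\]
Insert the definition of $b_Q$ and integrate in $x$ first. This is the lemma.
\end{proof}

The proof of Theorem~\ref{t:main} is complete. We now check the two estimates
of the corollary.

\smallskip
\textbf{Estimate \eqref{e:loglog}.} Here $\varphi(t)=tL(t)$ with
$L(t)=\log_2t\,(\log_3t)^\alpha$. As $L$ is non-decreasing, for $t\ge1$ we have
$\psi(L(t))=\sup_{s>0}s(L(t)-L(s))\le tL(t)\le t^4$. Therefore
$\psi^{-1}(2^{2^k})\ge L(2^{2^{k-2}})\gtrsim k(\log_1k)^\alpha$, and
$c_\varphi\lesssim1/(\alpha-1)$.

\smallskip
\textbf{Estimate \eqref{e:Ainfty}.} As in \cite{NS}, we use the standard
packing estimate in place of a reverse H\"older inequality. The sets
$\{h_P=0\}$, $P\in\cS$, are disjoint and have measure at least $\frac34|P|$.
Hence
\[
\int_Qh_Q\,w\,dx=\sum_{P\subsetneq Q}\av w_P|P|
\le\tfrac43\int_QM(w\one_Q)\,dx\le2[w]_{A_\infty}w(Q),
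\]
and by Chebyshev's inequality,
\begin{equation}\label{e:cheb}
w\{h_Q\ge n\}\le\min\bigl\{1,\,2[w]_{A_\infty}/n\bigr\}\,w(Q),\qquad n\ge1 .
\end{equation}
By (H1), the sum in Lemma~\ref{l:cut} is now at most
\[
Mw(y)\sum_{k\ge0}\min\bigl\{1,\,2^{1-k}[w]_{A_\infty}\bigr\}
\lesssim Mw(y)\log_1[w]_{A_\infty} .
\]
With \eqref{e:discard} and Theorem~\ref{t:sparse}, this proves
\eqref{e:Ainfty}.

\section{Square Functions: Proof of Theorem \ref{t:sq}}\label{s:sq}

We may take $\cS$ finite and $f\ge0$, and by homogeneity we need only bound
$w\{Sf>3\}$. H\"older's inequality gives, for $g\ge0$,
\begin{equation}\label{e:Ap}
\av g_Q^p\,w(Q)\le[w]_{A_p}\int_Qg^pw\,dx .
\end{equation}
With $g=f$, this shows that the union of the cubes with $\av f_Q>1$ has
$w$-measure at most $[w]_{A_p}\|f\|_{L^p(w)}^p$, which is within the claimed
bound. We discard these cubes, so that \eqref{e:deep} and \eqref{e:cut} hold.

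\smallskip
\textbf{Case $1\le p<2$.} Write $\av f_Q=\sum_{k\ge0}a_{Q,k}$, where
$a_{Q,k}=\av{f\one_{\{h_Q=k\}}}_Q$. By \eqref{e:deep}, $a_{Q,k}\le4^{-k}$. For
fixed $k$ the sets $\{h_Q=k\}$ are disjoint, by (H1), so \eqref{e:Ap} yields
\[
\sum_Qa_{Q,k}^2\,w(Q)\le4^{-k(2-p)}\sum_Qa_{Q,k}^p\,w(Q)
\le4^{-k(2-p)}[w]_{A_p}\|f\|_{L^p(w)}^p .
\]
Summing in $k$ by Minkowski's inequality, we obtain
$w\{Sf>3\}\le\|Sf\|_{L^2(w)}^2\lesssim[w]_{A_p}\|f\|_{L^p(w)}^p$.

\smallskip
\textbf{Case $p\ge2$.} Let $J=\lceil4[w]_{A_\infty}\rceil$ and $u_Q=1+h_Q/J$.
By \eqref{e:cheb}, $w\{h_P\ge J\}\le\frac12w(P)$ for all $P\in\cS$. Applying
this to the cubes $P$ that make up $\{h_Q\ge jJ\}$, on which $h_Q=jJ+h_P$, we
find by induction that $w\{h_Q\ge jJ\}\le2^{-j}w(Q)$. Thus
$\int_Qu_Q^{p-1}w\lesssim w(Q)$, and
\begin{equation}\label{e:moment}
\frac1{w(Q)}\int_{\{h_Q\ge2^k\}}u_Q^{p-2}\,w\,dx\lesssim\frac1{1+2^k/J},
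\qquad k\ge0 .
\end{equation}
By (H1), $\sum_{Q\ni x}u_Q(x)^{-2}\le2J$. If $Sf(x)>3$, then \eqref{e:cut}, the
triangle inequality in $\ell^2$ and H\"older's inequality give
\[
1<\Bigl(\sum_{Q\ni x}b_Q(x)^2\Bigr)^{p/2}
\le(2J)^{p/2-1}\sum_{Q\ni x}b_Q(x)^p\,u_Q(x)^{p-2}.
\]
Each $b_Q(x)$ is an average over $Q$, to which we apply \eqref{e:Ap}. Then we
integrate against $w(x)\,dx$ and use Tonelli's theorem, \eqref{e:moment} with
$k=h_Q(y)$, and (H1):
\begin{align*}
w\{Sf>3\}
&\lesssim J^{p/2-1}[w]_{A_p}\int_{\R^d}f(y)^pw(y)
\sum_{Q\ni y}\frac1{1+2^{h_Q(y)}/J}\,dy\\
&\lesssim J^{p/2-1}[w]_{A_p}\,(\log_1J)\,\|f\|_{L^p(w)}^p .
\end{align*}
Since $J\approx[w]_{A_\infty}\lesssim[w]_{A_p}$ (see \cite{HP1}) and $p\ge2$,
the theorem follows.

\end{document}
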